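\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LG}{{}^{L}G}
\newcommand{\tR}{\lie{t}_{\R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Langlands duality and cycles on the cameral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hitchin's theorem that an involution on the base of the $G_2$ integrable system sends a generic fibre to its dual, and of the corresponding duality between $Sp(2m)$ and $SO(2m+1)$. The argument is the same for every simple group $G$: a single group of cycles on the cameral curve supplies both the characters of the fibre for $G$ and the periods of the fibre for its Langlands dual.
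\end{abstract}

\section{Introduction}

In the work of Kapustin and Witten \cite{KW}, passing from a simple group $G$ to its Langlands dual $\LG$ exchanges electric and magnetic charges. The characters of one maximal torus become the periods of the other, and roots become coroots.

The same exchange takes place for much larger tori, the generic fibres of the integrable system on the moduli space of Higgs bundles over a Riemann surface $\Sigma$ \cite{H1}. The abelian varieties which occur for $G$ and $\LG$ are dual to each other. Hausel and Thaddeus \cite{HT} showed this for $SL(n)$, Hitchin \cite{H3} for $Sp(2m)$, $SO(2m+1)$ and $G_2$, and Donagi and Pantev \cite{DP} for all groups. There is an algebraic proof by Chen and Zhu \cite{CZ}, and a local version has recently been obtained by Dhillon, Fedorov and Pantev \cite{DFP}.

The aim here is a simpler proof of the main result of \cite{H3}. A point of the base for $G_2$ is a pair $(f,q)\in H^0(\Sigma,K^2)\oplus H^0(\Sigma,K^6)$. The result says that the generic fibre is an abelian variety, and that the involution
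$$(f,q)\mapsto (f,\frac{1}{54}f^3-q)$$
replaces it by its dual.

Hitchin reconstructs the $G_2$ bundle from a three-form on a rank six bundle, and then computes the kernels of two isogenies between Prym varieties. The general proofs start from the description of the fibre by Donagi and Gaitsgory \cite{DG}, which has its origins in \cite{F}. They place the sheaf of automorphisms of a Higgs bundle between two auxiliary group schemes. In \cite{DP} the duality is first obtained for these, and the fibre is then located between them, with $Sp(2m)$ and $SO(2m+1)$ as exceptional cases.

We work with the fibre itself. A calculation with $2\times 2$ matrices and one exact sequence express it as the first cohomology of a complex of compact groups, attached to a triangulation of $\Sigma$. From this complex one can read off both the characters and the periods. The characters are cycles with coefficients in the character lattice of $G$, which may end at a branch point in a multiple of the root. The periods are cycles with coefficients in the cocharacter lattice, which may end there in a multiple of the coroot. Langlands duality turns one description into the other. There are no auxiliary abelian varieties, no isogenies to measure and no cases to distinguish.

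The use of Poincar\'e duality and Hodge theory for this problem comes from \cite{DP}, which is the closest earlier work. The sheaf in Proposition \ref{local} is that of \cite{DG}, but we prove what we need about it. The papers \cite{DP} and \cite{CZ} also contain a duality of stacks, which we do not discuss.

The proof occupies Sections \ref{fibre} and \ref{duality}, and Sections \ref{classical} and \ref{involution} specialize it to the groups of \cite{H3}. The last two subsections are not needed for the duality. They recover Hitchin's description of the $G_2$ fibre as an intersection of Prym varieties, and his formula for the cubic form.

\section{The generic fibre}\label{fibre}

\subsection{Cameral curves}\label{cameral}

Let $\Sigma$ be a compact Riemann surface of genus $g>1$ with canonical bundle $K$. Let $G$ be a connected complex Lie group with simple Lie algebra $\lie g$, maximal torus $T$ and Weyl group $W$. We write $\ee(\xi)=\exp 2\pi i\xi$. The kernel of $\ee:\lie t\rightarrow T$ is the cocharacter lattice $\Lambda$, and if $\tR=\Lambda\otimes\R$ then $T_c=\ee(\tR)$ is the compact torus. A root $\alpha\in\Lambda^*$ defines a character $u\mapsto u^{\alpha}$ of $T$, a coroot $\alpha^{\vee}\in\Lambda$ and a reflection
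$$s_{\alpha}\xi=\xi-\alpha(\xi)\alpha^{\vee}.$$
The group $\LG$ is obtained by interchanging $\Lambda$ with $\Lambda^*$ and $\alpha^{\vee}$ with $\alpha$.

A Higgs bundle is a holomorphic principal $G$-bundle with a $K$-valued section $\Phi$ of its adjoint bundle. Evaluating the basic invariant polynomials $p_i$, of degrees $d_i$, on $\Phi$ gives a point $b=(b_i)$ of the base $\bigoplus H^0(\Sigma,K^{d_i})$. The {\it cameral curve} $\pi:Y\rightarrow\Sigma$ is defined in the total space of $\lie t\otimes K$ by the equations $p_i(\lambda)=b_i$, where $\lambda$ is the tautological section. The Weyl group acts on $Y$ with quotient $\Sigma$.

The product $\Delta$ of all the roots is an invariant polynomial. We call $b$ {\it generic} if the differential $\Delta(b)$ has simple zeros and no two independent roots vanish at the same point of $Y$. By Bertini's theorem this holds on a non-empty Zariski open set, and we fix such a $b$.

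The ramification points $y$ of $Y$ are those where some root $\alpha$ vanishes, and the stabilizer of $y$ is then $\{1,s_{\alpha}\}$. Whenever we speak of a ramification point, $\alpha$ will denote this root, whose sign is immaterial. Trivialize $K$ locally and write $\lambda=a+t\alpha^{\vee}$ with $a\in\ker\alpha$. Then $(a,t^2)$ are local coordinates on $\lie t/W$, and $\Delta$ is a unit times $t^2$. So $z=t^2$ is a coordinate on $\Sigma$, and near $y$ the curve is
\begin{equation}
\lambda=a(z)+t\alpha^{\vee},\qquad t^2=z.
\label{curve}
\end{equation}
Thus $Y$ is smooth and $s_{\alpha}$ acts by $t\mapsto -t$.

Since $\pi^*K$ has positive degree on each component of $Y$, every root vanishes somewhere on that component. Every reflection therefore has a fixed point on it and preserves it. As $W$ is transitive on the fibres of $\pi$, the curve $Y$ is connected.

\begin{rmk}
All Higgs bundles over $b$ are stable, because none reduces to a proper parabolic subgroup. A character of such a subgroup, applied to $\Phi$, would give a one-form on $\Sigma$ whose pull-back to the connected curve $Y$ is $\chi(\lambda)$ for some non-zero $\chi\in\lie t^*$. The $\chi$ for which $\chi(\lambda)$ is a pull-back form a subrepresentation of $W$, which would have to be all of $\lie t^*$. But $\lambda$ separates the points in a fibre of $\pi$.
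\end{rmk}

\subsection{The local model}

Let $\cJ$ be the sheaf on $\Sigma$ whose sections over $U$ are the $W$-equivariant holomorphic maps $u:\pi^{-1}(U)\rightarrow T$ such that
\begin{equation}
u(y)^{\alpha}=1\quad\mbox{at each ramification point } y.
\label{root}
\end{equation}

\begin{prp}\label{local}
Any two Higgs bundles over $b$ are locally isomorphic, and the sheaf of automorphisms of each is $\cJ$.
\end{prp}

\begin{prf}
Take $y\in Y$ and trivialize $K$ near $\pi(y)$. Choose a local frame in which the value $\Phi_0$ of $\Phi$ at $\pi(y)$ has semisimple part $\lambda(y)$. The centralizer $L$ of $\lambda(y)$ is a connected reductive group. Its Lie algebra $\lie l$ contains $\Phi_0$, which acts invertibly on $\lie g/\lie l$. The adjoint action $G\times\lie l\rightarrow\lie g$ is therefore a submersion at $(1,\Phi_0)$. After a holomorphic change of frame, leaving $\Phi_0$ unchanged, $\Phi$ takes values in $\lie l$.

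If $y$ is unramified then $\lie l=\lie t$ and $\Phi$ is the branch of $\lambda$ through $y$. Otherwise $\lie l=\ker\alpha\oplus\lie{sl}(2)$, with $\alpha^{\vee}={\rm diag}(1,-1)$. Comparing with (\ref{curve}), we have $\Phi=a(z)+N(z)$ where $N\in\lie{sl}(2)$ and $\det N=-z$. This zero is simple, so $N(0)\ne0$ and $N(0)$ has a cyclic vector $v$. In the basis $v,Nv$, rescaled to have determinant one,
\begin{equation}
\Phi=a(z)+N,\qquad N=\begin{pmatrix}0&z\\1&0\end{pmatrix}.
\label{normal}
\end{equation}
In both cases the normal form depends only on $b$, which proves the first statement.

For unramified $y$, the frames at $\pi(y)$ in which $\Phi=\lambda(y)$ differ by elements of $T$. An automorphism $\gamma$ is represented in all of them by the same element $u(y)\in T$. Away from the branch points this identifies automorphisms with equivariant maps to $T$. Near a ramification point the matrix
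$$k=\begin{pmatrix}t&-t\\1&1\end{pmatrix}$$
satisfies $k^{-1}Nk=t\alpha^{\vee}$ for $t\neq 0$. Rescaling $k$ to lie in $SL(2)$, the identification reads $u(t)=k^{-1}\gamma(t^2)k$. We must show that $\gamma$ extends across $z=0$ if and only if $u$ extends and satisfies (\ref{root}).

Suppose $\gamma$ extends. It takes values in $L$ for $z\ne0$, hence for all $z$, and so lifts to a map $(\gamma_0,\gamma_1)$ into the finite covering $\ee(\ker\alpha)\times SL(2)$ of $L$. Since $\gamma_1$ commutes with $N$, it is $r_0+r_1N$ for holomorphic functions $r_0,r_1$ of $z$ with $r_0^2-zr_1^2=1$. Then
$$u=\gamma_0\cdot{\rm diag}(r_0+tr_1,\,r_0-tr_1)$$
is holomorphic, and $u(0)^{\alpha}=r_0(0)^2=1$.

Conversely, suppose $u$ extends and $u(0)^{\alpha}=1$, so that $u(0)$ is central in $L$. Write $u=u(0)\ee(\xi)$ with $\xi(0)=0$. Equivariance gives $\xi=\xi_0(z)+r(z)t\alpha^{\vee}$ with $\xi_0\in\ker\alpha$. Hence $\gamma=u(0)\ee(\xi_0+rN)$ is holomorphic.
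\end{prf}

There is a Higgs bundle over every point of the base, built from Kostant's slice and a square root of $K$ (\cite{H2}, or \cite[\S2.3]{CZ}). Taking it as origin, Proposition \ref{local} identifies the fibre over $b$ with the group
$$F=H^1(\Sigma,\cJ).$$

\subsection{Constant transition functions}

Let $\cV$ be the sheaf on $\Sigma$ of equivariant holomorphic maps from $Y$ to $\lie t$. Such a map lies in $\ker\alpha$ at a ramification point, so $\ee$ sends $\cV$ to $\cJ$. Multiplying transition functions by $\ee(\xi_{ij})$, for a varying cocycle $\xi_{ij}$ in $\cV$, gives a holomorphic family of Higgs bundles. Every holomorphic family over $b$ is locally of this type, since the normal forms above can be achieved with holomorphic parameters. The complex structure of the fibre is therefore the one induced by $\ee:H^1(\Sigma,\cV)\rightarrow F$.

A line bundle of degree zero has a unique flat unitary structure, and there is a similar statement here. Let $\cV_{\R}\subset\cV$ and $\cJ_c\subset\cJ$ consist of the locally constant maps with values in $\tR$ and $T_c$. Because $\pi$ is finite and invariants form a direct summand, $H^i(\Sigma,\cV_{\R})=H^i(Y,\tR)^W$, and likewise for $\cV$. The Hodge isomorphism $H^1(Y,\R)\cong H^1(Y,\cO)$ then gives
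\begin{equation}
V:=H^1(Y,\tR)^W=H^1(\Sigma,\cV_{\R})\cong H^1(\Sigma,\cV).
\label{hodge}
\end{equation}
The resulting complex structure $I$ on $V$ comes from the Hodge star operator of $Y$.

\begin{prp}\label{flat}
The inclusion $\cJ_c\subset\cJ$ induces an isomorphism $H^1(\Sigma,\cJ_c)\cong F$.
\end{prp}

\begin{prf}
The maps $\xi\mapsto(\xi,\ee(\xi))$ and $(\xi,u)\mapsto\ee(-\xi)u$ define a sequence
$$0\rightarrow\cV_{\R}\rightarrow\cV\oplus\cJ_c\rightarrow\cJ\rightarrow0$$
which is clearly exact except perhaps on the right. Given a germ $u$ of $\cJ$ at $y$, let $u_c\in T_c$ be the unitary part of $u(y)$. It inherits the condition (\ref{root}). The germ $u/u_c$ is $\ee(\xi)$ for a unique $\xi$ with $\xi(y)\in i\tR$, and uniqueness makes $\xi$ equivariant. So the sequence is exact.

Now $H^2(\Sigma,\cV_{\R})=\tR^W=0$. Hence $F$ is the quotient of $H^1(\Sigma,\cV)\oplus H^1(\Sigma,\cJ_c)$ by the image of $V$, and by (\ref{hodge}) $V$ maps isomorphically to the first summand.
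\end{prf}

\section{Duality}\label{duality}

\subsection{Admissible cycles}

Choose a smooth $W$-invariant triangulation of $Y$, fine enough to descend to a triangulation of $\Sigma$ with the branch points among its vertices. Then $W$ acts freely on edges and triangles.

A $\cJ_c$-torsor is trivial over the open star of a vertex of $\Sigma$, because a section near the vertex extends along radii. The covering by stars therefore computes $F$ as the middle cohomology of
\begin{equation}
C^0\stackrel{\delta}\longrightarrow C^1\stackrel{\delta}\longrightarrow C^2.
\label{complex}
\end{equation}
Here $C^i$ is the group of equivariant $T_c$-valued simplicial $i$-cochains on $Y$, with the condition (\ref{root}) imposed when $i=0$. These are compact abelian Lie groups, and their Lie algebras form the complex of equivariant $\tR$-valued cochains. So $F$ is compact with Lie algebra $V$, and its identity component is a complex torus
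$$A=V/\Gamma,\qquad \Gamma=\ker(\ee:V\rightarrow F).$$
We want to find the period lattice $\Gamma$ and the character lattice $\Hom(\Gamma,\Z)$.

Let $c$ be an equivariant $1$-chain on $Y$, and $\tau$ a triangle at a ramification point $y$. The reflection $s_{\alpha}$ is a half-turn about $y$. Moving anticlockwise from $\tau$ to $s_{\alpha}\tau$, we cross exactly one lift of each edge of $\Sigma$ at $\pi(y)$. Orient these lifts away from $y$, and call the sum of their coefficients in $c$ the {\it half-sum} at $y$.

We say that an equivariant $1$-cycle is {\it admissible for $G$} if its coefficients lie in $\Lambda$ and its half-sum at each ramification point lies in $\Z\alpha^{\vee}$. The choice of $\tau$ does not matter, since $\mu-s_{\alpha}\mu\in\Z\alpha^{\vee}$ for $\mu\in\Lambda$. Accordingly, a cycle is admissible for $\LG$ if its coefficients lie in $\Lambda^*$ and its half-sums in $\Z\alpha$.

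\subsection{Characters}

\begin{prp}\label{characters}
The character group of $F$ is the group of cycles admissible for $\LG$, modulo the boundaries of equivariant $\Lambda^*$-valued $2$-chains. In particular $\Hom(\Gamma,\Z)$ consists of the linear forms
$$\xi\mapsto\frac{1}{|W|}\int_c\xi$$
on $V$, where $c$ is admissible for $\LG$.
\end{prp}

\begin{prf}
For $i=1,2$ the group $C^i$ is a product of copies of $T_c$, one for each $i$-simplex of $\Sigma$. Its characters are the equivariant $\Lambda^*$-valued $i$-chains, evaluated on one simplex from each orbit. This accounts for the factor $1/|W|$.

Let $c$ be such a $1$-chain and let $u\in C^0$ be supported on the orbit of a vertex $y$. The value of $c$ on $\delta u$ is $u(y)^{-\mu}$, where $\mu$ is the sum of the coefficients of all edges leaving $y$ if $y$ is unramified, and the half-sum if $y$ is ramified. In the first case $u(y)$ is arbitrary, and the value is always $1$ exactly when $\mu=0$. In the second, $u(y)$ ranges over the kernel of the character $\alpha$, and the condition is $\mu\in\Z\alpha$. This implies that the full sum $\mu+s_{\alpha}\mu$ vanishes.

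Thus the annihilator of $\delta C^0$ is the group of cycles admissible for $\LG$. The first statement follows by applying Pontryagin duality to (\ref{complex}), and the second because every character of $A$ extends to $F$.
\end{prf}

\subsection{Periods}

To pass between cocycles and cycles we use a familiar proof of Poincar\'e duality. By a {\it potential} we mean an equivariant family of affine functions $\varphi_{\tau}:\tau\rightarrow\tR$, one for each triangle of $Y$, such that along each edge the two adjacent functions differ by a constant.

A potential defines a cocycle $\theta$, whose value on an oriented edge is the increment of either function along it. It also defines a cycle $c$, whose coefficient is the function on the left of the edge minus that on the right. For a closed one-form $\eta$, Stokes' theorem gives
$$\sum_{\tau}\int_{\tau}d\varphi_{\tau}\wedge\eta=\int_c\eta,$$
so $\theta$ is Poincar\'e dual to $c$.

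Every equivariant cycle comes from a potential. Indeed the cycle condition allows us to choose, around each vertex $y$, values $\varphi_{\tau}(y)$ with the prescribed jumps. We then interpolate affinely and average over $W$.

\begin{prp}\label{periods}
The lattice $\Gamma$ consists of the Poincar\'e duals of the cycles admissible for $G$.
\end{prp}

\begin{prf}
Let $\varphi$ be a potential with cycle $c$. The coefficients of $c$ lie in $\Lambda$ if and only if, at each vertex, $u(y)=\ee(\varphi_{\tau}(y))$ is independent of $\tau$. At a ramification point the half-sum telescopes to
$$\varphi_{s_{\alpha}\tau}(y)-\varphi_{\tau}(y)=s_{\alpha}\varphi_{\tau}(y)-\varphi_{\tau}(y)=-\alpha(\varphi_{\tau}(y))\,\alpha^{\vee},$$
and this lies in $\Z\alpha^{\vee}$ if and only if $u(y)^{\alpha}=1$. Hence
\begin{equation}
c \mbox{ is admissible for } G\quad\Longleftrightarrow\quad\ee(\varphi)\mbox{ defines an element } u\in C^0.
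\label{key}
\end{equation}

If $c$ is admissible, choose a potential for it. By (\ref{key}) the dual cocycle satisfies $\ee(\theta)=\delta u$, so its class is in $\Gamma$.

Conversely, a class in $\Gamma$ is represented by an equivariant cocycle $\theta$ with $\ee(\theta)=\delta u$ for some $u\in C^0$. On one triangle in each orbit, integrate $\theta$ to an affine function $\varphi_{\tau}$ with $\ee(\varphi_{\tau})=u$ at one vertex, and hence at all three. Extending equivariantly gives a potential for $\theta$, whose cycle is admissible by (\ref{key}).
\end{prf}

\subsection{The dual variety}

An invariant inner product gives a $W$-equivariant isomorphism $\lie t\cong\lie t^*$, which preserves the reflecting hyperplanes. It identifies the bases for $G$ and $\LG$, together with their generic points and cameral curves. We write $A'=V'/\Gamma'$ for the torus attached to $\LG$ and the same curve $Y$, so that $V'=H^1(Y,\tR^*)^W$.

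\begin{thm}\label{main}
For generic $b$, the identity components $A$ and $A'$ of the fibres for $G$ and $\LG$ are dual abelian varieties. The group of components $F/A$ is dual to the centre of $\LG$.
\end{thm}

\begin{prf}
By Proposition \ref{periods}, $\Gamma\subset H^1(Y,\Lambda)$. So $A$ maps holomorphically, with finite kernel, to $\Pic^0(Y)\otimes\Lambda$, and is an abelian variety.

The cup product on $Y$ is $W$-invariant, so it restricts to a non-degenerate pairing
$$\omega(\xi',\xi)=\frac{1}{|W|}\int_Y\xi'\wedge\xi$$
between $V'$ and $V$. Proposition \ref{periods} for $\LG$ and Proposition \ref{characters} for $G$ involve the same cycles, and together they say that $\omega$ identifies $\Gamma'$ with $\Hom(\Gamma,\Z)$.

The dual of $V/\Gamma$ is the space of antilinear forms on $V$, modulo those whose imaginary part is integral on $\Gamma$ \cite[\S2.4]{BL}. The Hodge star preserves the cup product, so $\omega(I\xi',I\xi)=\omega(\xi',\xi)$. Therefore
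$$\xi'\mapsto\omega(I\xi',\,\cdot\,)+i\omega(\xi',\,\cdot\,)$$
is a complex linear isomorphism from $V'$ to the antilinear forms. We have just seen that it matches the lattices, so $A'\cong A^{\vee}$.

For the components, consider a cycle $c$, admissible for $\LG$, whose character is trivial on $A$. Being equivariant, it is then zero in $H_1(Y,\tR^*)$. So $c=\partial\varphi$ for an equivariant $\tR^*$-valued $2$-chain $\varphi$, which is unique since $\lie t^*$ has no invariants. Regard $\varphi$ as a potential which is constant on each triangle. Since $Y$ is connected and every root occurs at some ramification point, (\ref{key}) for $\LG$ says that $\partial\varphi$ is admissible exactly when $\ee(\varphi)$ is a constant in the centre of $\LG$. Every central element arises, as we may choose its logarithm on one triangle in each orbit. By Proposition \ref{characters}, the character is trivial on $F$ exactly when $\ee(\varphi)=1$.
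\end{prf}

\section{The groups $Sp(2m)$ and $SO(2m+1)$}\label{classical}

For both groups $\Lambda=\Z^m$. The coroots are $\pm e_i\pm e_j$, together with $\pm e_i$ for $Sp(2m)$ and $\pm2e_i$ for $SO(2m+1)$. The standard inner product identifies the bases, so that corresponding Higgs fields have characteristic polynomials
$$P(x)=x^{2m}+a_2x^{2m-2}+\dots+a_{2m}\qquad\mbox{and}\qquad xP(x).$$
The centre of $SO(2m+1)$ is trivial and that of $Sp(2m)$ has order two. Theorem \ref{main} therefore gives:

\begin{thm}
For generic $P$, the $Sp(2m)$ fibre is an abelian variety. The $SO(2m+1)$ fibre has two components, each a torsor for the dual abelian variety.
\end{thm}

\begin{rmk}
Since $s_{\alpha}u=u/\alpha^{\vee}(u^{\alpha})$, condition (\ref{root}) follows from equivariance whenever $\alpha^{\vee}$ is primitive in $\Lambda$. This holds for all the coroots of $Sp(2m)$, and of $G_2$.

For $Sp(2m)$ a section of $\cJ$ is then determined by its first coordinate. This is a function on the (normalized) spectral curve $S$ with equation $P(x)=0$, subject only to having norm $1$ on the quotient $\bar S$ by $x\mapsto-x$. The norm is surjective both on germs and on constants, so $F$ is the kernel of $\Nm:\Pic S\rightarrow\Pic\bar S$. This is the Prym variety $P(S,\bar S)$ of \cite{H1}.
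\end{rmk}

\section{The group $G_2$}

\subsection{The involution}\label{involution}

For $G_2$ we take $\lie t$ to be the plane $\lambda_1+\lambda_2+\lambda_3=0$ and $\Lambda$ its integer points. The Weyl group is $S_3\times\{\pm1\}$ and the roots are $\pm\lambda_i$ and $\lambda_i-\lambda_j$. The basic invariants are
$$f=\lambda_1^2+\lambda_2^2+\lambda_3^2,\qquad q=(\lambda_1\lambda_2\lambda_3)^2.$$
The self-duality of $G_2$ is effected by a rotation which is not in the Weyl group (see \cite{AKS}). We use the quarter-turn
$$\rho(\lambda_1,\lambda_2,\lambda_3)=\frac{1}{\sqrt3}(\lambda_2-\lambda_3,\ \lambda_3-\lambda_1,\ \lambda_1-\lambda_2),$$
which normalizes $W$ and preserves $f$. The $\lambda_i$ are the roots of $x^3-fx/2-\lambda_1\lambda_2\lambda_3$, whose discriminant is $f^3/2-27q$. Hence
$$q^{\vee}:=q\circ\rho=\frac{1}{54}f^3-q.$$
The polynomial $\Delta$ is a constant multiple of $qq^{\vee}$. Two independent roots vanish only at the origin, where both factors are zero. So $(f,q)$ is generic precisely when $qq^{\vee}$ has simple zeros.

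\begin{thm}\label{g2}
Suppose that $qq^{\vee}$ has simple zeros. Then the fibres of the $G_2$ system over $(f,q)$ and $(f,q^{\vee})$ are connected, and are dual abelian varieties.
\end{thm}

\begin{prf}
Identify $\lie t^*$ with $\lie t$ by the standard inner product. The roots become the $W$-orbits of $\frac13(2,-1,-1)$ and $(1,-1,0)$. The map $\sqrt3\rho$ sends these to the orbits of $(0,-1,1)$ and $(-1,-1,2)$, which are the coroots. It is therefore induced by an isomorphism ${}^LG_2\cong G_2$.

Apply Theorem \ref{main}, using $1/\sqrt3$ times the standard inner product to identify the bases. The composite map from $\lie t$ to $\lie t^*$ and back to $\lie t$ is $\rho$. So the ${}^LG_2$ fibre corresponding to $(f,q)$ is the $G_2$ fibre over $(f,q^{\vee})$. Both fibres are connected because the centre of $G_2$ is trivial.
\end{prf}

\subsection{The abelian variety}

The $G_2$ fibre was described in terms of spectral curves in \cite{KP} and \cite{H3}. To recover the second description we need three quotients of $Y$. The first is the normalization $S$ of the spectral curve $x^2(x^2-f/2)^2=q$, on which $x=\lambda_1$. The second is its quotient $\bar S$ by $x\mapsto-x$, and the third is the double covering $C=Y/S_3$ of $\Sigma$ on which $\sqrt q$ is defined. If we arrange a general fibre of $S$ as
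$$\begin{pmatrix}\lambda_1&\lambda_2&\lambda_3\\-\lambda_1&-\lambda_2&-\lambda_3\end{pmatrix},$$
then $\bar S$ parametrizes the columns and $C$ the rows.

\begin{prp}
The fibre over $(f,q)$ is the intersection of the Prym varieties $P(S,\bar S)$ and $P(S,C)$.
\end{prp}

\begin{prf}
As in Section \ref{classical}, a section $(u_1,u_2,u_3)$ of $\cJ$ amounts to a function $u_1$ on $S$ whose product along each row and column is $1$. Omitting the symbols for direct images, we have a complex of sheaves on $\Sigma$
$$1\rightarrow\cJ\rightarrow\cO_S^*\rightarrow\cO_{\bar S}^*\times\cO_C^*\rightarrow\cO^*_{\Sigma}\rightarrow1.$$
The middle map is the pair of norms and the last is the ratio of the norms to $\Sigma$. The last map is onto because germs have cube roots. A germ in its kernel can be written $(v^2,w^3)$ with $(\Nm v)^2=(\Nm w)^3$, and this is the image of $vw\Nm w/\Nm v$. So the complex is exact.

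On global sections the two maps are $k\mapsto(k^2,k^3)$ and $(k,l)\mapsto k^3/l^2$, for constants $k,l$. The second is surjective and the first maps onto its kernel. Splitting the complex into two short exact sequences, we conclude that $H^1(\Sigma,\cJ)$ is the kernel of
$$\Pic S\rightarrow\Pic\bar S\times\Pic C.$$
By Theorem \ref{g2} it is connected, so it lies in the identity component of the kernel of each norm.
\end{prf}

\begin{rmk}
The map $\sqrt3\rho$ preserves $\Lambda$ and so defines an endomorphism $R$ of $T$. Then $u\mapsto R\circ u\circ\rho^{-1}$ maps the sheaf $\cJ$ for $(f,q)$ to that for $(f,q^{\vee})$. It is surjective, since applying it twice gives $u\mapsto u^3$. Its kernel is given by $u_1=u_2=u_3$, and consists of the anti-invariant $\Z_3$-valued functions on $C$. The cohomology sequence gives the formula $A^{\vee}\cong A/H^1(C,\Z_3)^-$ of \cite{H3}.
\end{rmk}

\subsection{The cubic form}

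The derivative of the period map of the fibres is a cubic form on the base. As in \cite{H3}, we start from the formula of Balduzzi and Pantev \cite{Bal}, here in the version stated in the introduction of \cite{BD}. Up to a constant factor, the value of the form on three tangent vectors is
$$\sum_y\Res^2_y\ \frac{\partial_3\Delta}{\Delta}\,(\partial_1\lambda,\partial_2\lambda).$$
The sum is over the ramification points and $\Res^2_y$ is the coefficient of $dt^2/t^2$. The symbol $\partial_i$ denotes the derivative along the $i$th vector with the point of $\Sigma$ held fixed, so that $\partial_i\lambda$ represents the Gauss--Manin derivative of $\lambda$.

Near $y$ write $\lambda=a+\sqrt h\,n$, where $n$ is a unit normal to $\ker\alpha$. Both $a$ and $h$ are locally defined on $\Sigma$, and $\Delta$ is a unit times $h$. The quadratic differential $(\partial_1a,\partial_2a)$ is a pull-back, so it vanishes to second order at $y$ and contributes nothing. Since $dz^2/z^2=4dt^2/t^2$, the term at $y$ is
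$$\Res^2_y\ \frac{\partial_1h\,\partial_2h\,\partial_3h}{4h^2}=\frac{\partial_1h\,\partial_2h\,\partial_3h}{h'^2}(\pi(y)),$$
where $h'$ is the derivative of $h$ at its zero.

Over a zero of $q$ we may suppose that $\lambda_1(y)=0$. Then $h=3\lambda_1^2/2$ and $q=\lambda_1^2(\lambda_1^2-f/2)^2$, so $h/q$ is regular with value $6/f^2$ at $\pi(y)$. The isometry $\rho$ gives the same statement for $h/q^{\vee}$ at a zero of $q^{\vee}$. There are six ramification points over each zero, so the cubic form is a constant multiple of
$$\sum_{q=0}\frac{\partial_1q\,\partial_2q\,\partial_3q}{f^2\,q'^2}+\sum_{q^{\vee}=0}\frac{\partial_1q^{\vee}\,\partial_2q^{\vee}\,\partial_3q^{\vee}}{f^2\,(q^{\vee})'^2}.$$
This is the expression found in \cite{H3} and rederived in \cite{BD}. The involution interchanges the two sums, and so preserves the cubic form.

\end{document}
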